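\documentclass[a4paper,10pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newcommand\n{\mathfrak{n}}
\newcommand\g{\mathfrak{g}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\id{\mathrm{id}}
\newcommand\ric{\mathrm{ric}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand\ip[2]{\langle #1, #2 \rangle}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Einstein solvmanifolds with generic nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generic two-step nilpotent Lie algebra is known to be the nilradical of an Einstein solvmanifold. We consider the
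same question in higher step, for generic Carnot algebras of maximal growth, that is, for the symbols of generic
distributions. We answer it completely in step three, and in every step for algebras with at least seven generators.
With fewer generators, we answer it in all but finitely many cases. In steps three and four, the admissible dimensions
of the last layer fill at most two explicit intervals. With five or more generators, a generic algebra of step at
least five is never an Einstein nilradical.
\end{abstract}

\section{Introduction}
\label{s:intro}

By the theorem of B\"ohm and Lafuente \cite{BL}, a homogeneous Einstein manifold of negative scalar curvature is a
\emph{solvmanifold}, a simply connected solvable Lie group with a left-invariant metric. The results of Heber \cite{H}
and Lauret \cite{L1, L4} allow one to recover such a space from the nilradical of its Lie algebra and a suitable
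abelian algebra of derivations. The classification problem is thus reduced to deciding which nilpotent Lie algebras
occur in this way. Those that do are called \emph{Einstein nilradicals}.

Every Einstein nilradical is $\mathbb{N}$-graded. Since graded nilpotent Lie algebras cannot be listed, one would like
to know at least what happens for a typical one. Among the open problems in the survey \cite{L3} is the question whether
the property of being an Einstein nilradical, or its negation, holds with probability one in some sense. In step two this
is understood: a generic two-step nilpotent Lie algebra is an Einstein nilradical, by the work of Eberlein \cite{E},
Jablonski \cite{J} and Nikolayevsky \cite{N2}. The results we know of in higher step concern either small dimensions
\cite{L2, F} or algebras with additional structure, such as a nice basis \cite{Pa, N2} or an ambient semisimple
algebra \cite{T}. The closest to ours is the classification of free Einstein nilradicals in \cite{N1}.

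In this paper we treat the generic case in step three and higher. Let $V=\R^m$, $m \ge 2$, let $L_k$ be the component
of degree $k$ of the free Lie algebra on $V$, and let $d_k=\dim L_k$. A surjective linear map
$\tau: L_p \to E=\R^e$, where $1 \le e \le d_p$, defines a graded quotient of the free $p$-step algebra,
$$
\n(\tau)=\n_1 \oplus \dots \oplus \n_p = L_1 \oplus \dots \oplus L_{p-1} \oplus E.
$$
We call it an algebra of \emph{type} $(m,p,e)$. A statement holds for a \emph{generic} algebra of this type if it
holds for all $\tau$ in a nonempty Zariski open subset of $\Hom(L_p,E)$.

For $p=2$ this is the notion of genericity used in \cite{E, J, N2}. In general, the $\n(\tau)$ are the Carnot algebras of
maximal growth, and the type is determined by $m$ and $n=\dim \n(\tau)$. They are the symbols of generic distributions of
rank $m$ on $n$-manifolds \cite{AM}; see also \cite{BO} for their place among all nilpotent algebras. Their Einstein
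extensions are therefore the candidates for models at infinity of Einstein metrics bounded by generic distributions, in
the sense studied for step two in \cite{AB}.

Our result is the following.

\begin{theorem*}
Let $\n$ be a generic algebra of type $(m,p,e)$.

1. Let $p=3$. Then $\n$ is an Einstein nilradical if and only if

\smallskip
(a) $3e<m$, or

(b) $2e \ge m-1$ and $(m-5)e<m(m-1)$.
\smallskip

2. Let $p=4$ and $m \ge 7$. Then $\n$ is an Einstein nilradical if and only if

\smallskip
(c) $\dfrac{m(m-1)(m^2-4m-8)}{4(m^2+8)} < e < \dfrac{m(m+1)}{4}$, or

\smallskip
(d) $\dfrac{m^2-1}{3} \le e < \dfrac{m(m-1)(m^2+8m+10)}{4(m^2-10)}$.
\smallskip

3. If $p \ge 5$ and $m \ge 5$, then $\n$ is not an Einstein nilradical. The same holds for $m=4,\ p \ge 6$, for
$m=3,\ p \ge 8$, and for $m=2,\ p \ge 14$.

\smallskip
In cases (a)--(d), except for the type $(2,3,1)$, the eigenvalue type is $(1<\dots<p;\ d_1,\dots,d_{p-1},e)$.
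\end{theorem*}

\begin{remark}
For each $m$, a generic algebra on $m$ generators is thus an Einstein nilradical in only finitely many dimensions. In
this model, the typical answer to the question in \cite{L3} is negative. On the other hand, there are infinitely many
types of step three and of step four for which a generic algebra is an Einstein nilradical, although only finitely many
free algebras of these steps are \cite{N1}.

The answer is not monotone in $e$. For $m=10$, the admissible values are $1 \le e \le 3$ and $5 \le e \le 17$ in step
three (where $d_3=330$), and $11 \le e \le 27$ and $33 \le e \le 47$ in step four (where $d_4=2475$). The interval (d) is
empty for $m \ge 24$.
\end{remark}

\begin{remark}
The Theorem omits finitely many types: $p=4$ with $m \le 6$; $p=5$ with $m=4$; $5 \le p \le 7$ with $m=3$; and
$5 \le p \le 13$ with $m=2$. We do not decide these. A few of them are free or of small dimension, and are covered by
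the papers cited above.
\end{remark}

Section~\ref{s:facts} recalls the facts we need on Einstein solvmanifolds, free Lie algebras and invariant theory. The
Theorem is proved in Section~\ref{s:proof}. In \ref{ss:der} we find the Einstein derivation, and in \ref{ss:cone} we give
necessary conditions and a sufficient condition for existence. The three assertions are then established in
\ref{ss:three}, \ref{ss:four} and \ref{ss:higher}.

\section{Preliminaries}
\label{s:facts}

\subsection{Einstein solvmanifolds}

Let $\n$ be a nonabelian nilpotent Lie algebra with bracket $\mu$, and let $\{E_i\}$ be an orthonormal basis for an
inner product on it. The group $\GL(\n)$ acts on brackets by $g.\mu=g\mu(g^{-1}\cdot,g^{-1}\cdot)$. The Ricci operator
satisfies
\begin{equation}\label{eq:ricA}
\Tr(\ric \circ A)=\frac14\sum_{i,j}\ip{A[E_i,E_j]-[AE_i,E_j]-[E_i,AE_j]}{[E_i,E_j]}
\end{equation}
for all $A \in \End(\n)$. The right-hand side is a positive multiple of the derivative of $\|\exp(tA).\mu\|^2$ at $t=0$.
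Equivalently,
\begin{equation}\label{eq:ricX}
\ip{\ric X}{X}=\frac14\sum_{i,j}\ip{X}{[E_i,E_j]}^2-\frac12\sum_i\|[X,E_i]\|^2.
\end{equation}
By \cite{L1, L4}, $\n$ is an Einstein nilradical if and only if it has a \emph{nilsoliton} inner product, one for which
\begin{equation}\label{eq:sol}
\ric=c\,\id+\phi, \qquad c<0, \quad \phi \in \Der(\n).
\end{equation}
Here $\phi$ is the \emph{Einstein derivation}. Its eigenvalues (up to a common factor) and their multiplicities form the
\emph{eigenvalue type}.

A derivation $\phi_0$ is \emph{pre-Einstein} if it is diagonalizable over $\R$ and $\Tr(\phi_0\psi)=\Tr\psi$ for all
$\psi \in \Der(\n)$. By \cite[Theorem 1]{N2}, it is unique up to conjugation by automorphisms. If \eqref{eq:sol} holds,
then $-c^{-1}\phi$ is pre-Einstein, by \eqref{eq:ricA}.

\subsection{Free Lie algebras}

We refer to \cite{R} for the following facts. Witt's formula $\sum_{k \mid j}kd_k=m^j$ gives
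$$
d_1=m, \quad d_2=\tfrac12m(m-1), \quad d_3=\tfrac13m(m^2-1), \quad d_4=\tfrac14m^2(m^2-1),
$$
and $m^j-2m^{j/2} \le jd_j \le m^j$. In particular,
\begin{equation}\label{eq:witt}
jd_j \ge \tfrac78\, m^j \quad \text{whenever } m^j \ge 256.
\end{equation}
Let $R_k$ be the representation of $\GL(V)$ on $L_k$. It is absolutely irreducible for $k \le 3$. For $m=3$, the
restriction of $R_3$ to $\SL(V)$ is the adjoint representation.

Fix a basis $X_1,\dots,X_m$ of $V$. The maps $\ad_{X_i}:L_3 \to L_4$ are injective. So is the bracket
$\Lambda^2L_2 \to L_4$, because the derived algebra is free and a basis of $L_2$ is part of a free generating set. Each
$L_k$ is the sum of its multihomogeneous components, which we label by multisets of indices. For distinct $i,j,l,s$, the
nonzero components of $L_3$ and $L_4$ have the following dimensions:
\begin{equation}\label{eq:contents}
\begin{array}{c|cc|cccc}
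\text{multidegree} & iij & ijl & iiij & iijj & iijl & ijls\\ \hline
\text{dimension} & 1 & 2 & 1 & 1 & 3 & 6
\end{array}
\end{equation}
The permutations of $i,j,l$ act irreducibly on the component $ijl$, also over $\C$.

\subsection{Semistable tensors}
\label{ss:git}

A vector in a rational representation of a connected complex semisimple group is \emph{semistable} if the closure of its
orbit does not contain zero. This is a Zariski open condition. We apply the term to real tensors after complexification.
A nonempty Zariski open subset of a complexified space contains a nonempty real Zariski open subset, so generic
semistability can be proved by one complex example. We use the following results.

\begin{itemize}
\item[(G1)] If generic stabilizers are finite, then generic orbits are closed \cite{Po}. If the complex orbit of a real
vector is closed, then so is its real orbit \cite[Proposition 2.3]{BH}.

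\item[(G2)] Let $0 \ne \beta \in U_1 \otimes U_2 \otimes U_3$. If, for some Hermitian inner products on the $U_i$, the
three partial traces of $\beta\beta^*$ are scalar, then $\beta$ is semistable for $\prod\SL(U_i)$ \cite{KN}.

\item[(G3)] The space $\C^a \otimes \C^b \otimes \C^c$ contains a semistable tensor for
$\SL(a) \times \SL(b) \times \SL(c)$ if and only if
$$
abc-a^2-b^2-c^2+\gcd(a,b)^2+\gcd(a,c)^2+\gcd(b,c)^2-\gcd(a,b,c)^2 \ge 0
$$
(Bryan, Reichstein and Van Raamsdonk \cite{BRV}).
\end{itemize}

\section{Proof of the Theorem}
\label{s:proof}

In step two, the brackets of a given type fill a representation of a product of two special linear groups, and one can
apply (G1) to it directly. In higher step there are two new difficulties. The Jacobi identity confines the bracket to a
proper subvariety, and the relevant group has a centre of dimension $p-2$, which rescales the layers.

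The centre is responsible for Nikolayevsky's convex cone condition \cite[Lemma 1]{N1}. This condition is necessary, but
the gap between (a) and (b) shows that it is not sufficient even generically. We prove a partial converse in which the
generators of the cone are replaced by the weights of \emph{semistable} iterated brackets. Most of the work then consists in
showing that the bracket $\n_1 \times \n_{p-1} \to \n_p$ is generically semistable in spite of the Jacobi identity.

The algebras with $(m,p)=(2,3)$ have dimensions $4$ and $5$. They are Einstein nilradicals \cite{L2}, in agreement with
(b); the second one is free and has the stated eigenvalue type \cite{N1}. From now on, $p \ge 3$ and
$(m,p) \ne (2,3),(2,4)$.

Put $n_k=\dim\n_k$, and let $\Phi$ be the derivation equal to $k\,\id$ on $\n_k$. Set
$$
T=\Tr\Phi, \qquad Q=\Tr\Phi^2, \qquad v_k=n_k(kT-Q)=n_k\sum\nolimits_j j(k-j)n_j.
$$
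The vector $v=(v_1,\dots,v_p)$ is orthogonal to $(1,2,\dots,p)$. Let $S=\prod_k\SL(\n_k)$.

\subsection{Einstein derivation}
\label{ss:der}

The first lemma is a form of the index criterion of Andreev, Vinberg and \`Elashvili \cite{AVE}. We include the argument
because we also need the borderline case $2e=\dim R$.

\begin{lemma}\label{l:index}
Let $U$ be a complex vector space and let $R$ be an $\SL(U)$-module with $\Tr_Rx^2=\ell\,\Tr_Ux^2$ for
$x \in \mathfrak{sl}(U)$. Suppose that $e=\dim R$, or that $\ell\min(e,\dim R-e)>2\dim U$. Then a generic orbit of
$G=\SL(U) \times \SL(e)$ in $\mathcal V=\Hom(R,\C^e)$ is closed.
\end{lemma}

\begin{proof}
The map $\tau \mapsto \Lambda^e\tau \in \Lambda^eR^*$ is the quotient by $\SL(e)$ onto the cone of decomposable vectors,
and its fibres over nonzero points are single orbits. So the $G$-orbit of a surjective $\tau$ is closed exactly when the
$\SL(U)$-orbit of $\Lambda^e\tau$ is. This settles the case $e=\dim R$. Since $\Lambda^eR^* \cong \Lambda^{\dim R-e}R$, it
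also allows us to replace $(R,e)$ by $(R^*,\dim R-e)$. We may therefore assume that $2e \le \dim R$.

By (G1) it suffices to find one finite stabilizer. Suppose there is none. Then every $\tau$ is annihilated by a nonzero
$x=(x_1,x_2)$ in the Lie algebra $\g$ of $G$ which is either nilpotent, or semisimple with integer eigenvalues. Such
elements form countably many conjugacy classes. Hence $G.\mathcal V^x$ is dense for some $x$, where $\mathcal V^x$ is the
kernel of $x$. A generic $\tau \in \mathcal V^x$ is then surjective, so that $x_1 \ne 0$, and satisfies
$\mathcal V=\g.\tau+\mathcal V^x$. The map $y \mapsto y.\tau$ intertwines $\ad_x$ and $x$.

If $x$ is semisimple, this gives $\Tr_{\mathcal V}h^2 \le \Tr_\g h^2$ for $h=x$. If $x$ is nilpotent, it gives
$\rk_{\mathcal V}x^j \le \rk_\g x^j$ for all $j \ge 1$. In that case let $h$ be the semisimple element of an
$\mathfrak{sl}(2)$-triple containing $x$. In every $\mathfrak{sl}(2)$-module, $\Tr h^2=\sum_{j \ge 1}2j\rk x^j$, so the
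same inequality of traces holds. In both cases it reads
$$
e\ell\,\Tr h_1^2+\dim R\,\Tr h_2^2 \le 2\dim U\,\Tr h_1^2+2e\,\Tr h_2^2.
$$
This is impossible, as $\Tr h_1^2>0$ and $\Tr h_2^2 \ge 0$.
\end{proof}

\begin{lemma}\label{l:der}
For a generic $\tau$, the following holds.

1. The orbit of $\tau$ under $\SL(V) \times \SL(E)$ is closed, over $\C$ and over $\R$. In particular, $\tau$ is
semistable.

2. The orbit $S.\mu$ of the bracket of $\n(\tau)$ is closed.

3. The derivation $TQ^{-1}\Phi$ is pre-Einstein.
\end{lemma}

\begin{proof}
1. The $m(m-1)$ vectors $\ad_{X_i}^{p-1}X_j$, $i \ne j$, are linearly independent. For a real traceless
$x=\mathrm{diag}(x_1,\dots,x_m)$, they are eigenvectors with eigenvalues $(p-1)x_i+x_j$. Summing the squares, we find
for $R=L_p$ that
$$
\ell \ge (m-2)\bigl((p-1)^2+1\bigr)+(p-2)^2.
$$
This exceeds $2m$ unless $(m,p)=(3,3)$, when it equals $2m$. So Lemma~\ref{l:index} applies, except to the types $(3,3,1)$
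and $(3,3,7)$. By the first paragraph of its proof, these two reduce to the adjoint representation, whose generic orbits
are closed. The real statement follows from (G1).

2. Suppose that $s.\mu$ converges along a sequence of elements $s=(s_1,\dots,s_p) \in S$. Taking $k$-fold brackets of
vectors of $V$, we see that $s_kR_k(s_1)^{-1}$ converges for $k<p$, and that $s_p\tau R_p(s_1)^{-1}$ converges. By
assertion 1, there are elements $(h_1,h_p)$ of the stabilizer of $\tau$ such that $(s_1h_1,s_ph_p)$ converges. Now
$h=(h_1,R_2(h_1),\dots,R_{p-1}(h_1),h_p)$ lies in $S$ and fixes $\mu$. Replacing $s$ by $sh$, we may assume that $s_1$
and $s_p$ converge. Then all the $s_k$ converge, and the limit of $s.\mu$ lies in $S.\mu$.

3. We argue as in \cite[Lemma 2]{N1}. A derivation is a sum of homogeneous derivations of nonnegative degrees, and
$\Tr\psi=\Tr\Phi\psi=0$ if $\psi$ has positive degree. The required identity also holds for $\psi=\Phi$. It remains to
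consider $\psi$ of degree zero with $\Tr\psi_{|V}=0$. Such a $\psi$ is traceless on $L_k$ for $k<p$, since
$\mathfrak{sl}(V)$ is simple. Let $\lambda=e^{-1}\Tr\psi_{|E}$. The one-parameter subgroup generated by
$(\psi_{|V},\psi_{|E}-\lambda\,\id)$ multiplies $\tau$ by $\exp(-\lambda t)$. As $\tau$ is semistable, $\lambda=0$. So
again $\Tr\psi=\Tr\Phi\psi=0$.
\end{proof}

In what follows, $\n=\n(\tau)$ always satisfies the conclusions of Lemma~\ref{l:der}.

\subsection{Cone conditions}
\label{ss:cone}

Call $a \in \R^p$ \emph{superadditive} if $a_{i+j} \ge a_i+a_j$ whenever $i+j \le p$. The first assertion below is the
dual, strict form of \cite[Lemma 1]{N1}.

\begin{lemma}\label{l:nec}
Suppose that $\n$ is an Einstein nilradical.

1. If $a$ is superadditive and not proportional to $(1,\dots,p)$, then $\ip{a}{v}>0$.

2. If $me<d_{p-1}$, then $v_{p-1}>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:der}, after an automorphism and a scaling, the nilsoliton inner product has $\ric=T\Phi-Q\,\id$. In
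particular, the layers are orthogonal. Let $t_{ij}$ be the squared norm of the bracket $\n_i \times \n_j \to \n_{i+j}$.
Substituting in \eqref{eq:ricA} the operator equal to $a_k\id$ on $\n_k$, we get
$$
4\ip{a}{v}=\sum\nolimits_{i+j \le p}(a_{i+j}-a_i-a_j)\,t_{ij}.
$$
All the terms are nonnegative. Moreover, $t_{1j}>0$ for all $j<p$, and $a_{j+1}>a_1+a_j$ for some $j$. This proves 1.

If $me<d_{p-1}$, the map $\n_{p-1} \to \Hom(V,E)$ given by the bracket has a nonzero vector $X$ in its kernel. This
vector is central and lies in $[\n,\n]$. By \eqref{eq:ricX}, $\ip{\ric X}{X}>0$, which proves 2.
\end{proof}

For $s \ge 2$ and $k=i_1+\dots+i_s \le p$, define the \emph{bracket tensor}
$$
\beta_{i_1\dots i_s}:\n_{i_1} \times \dots \times \n_{i_s} \to \n_k, \qquad
(Y_1,\dots,Y_s) \mapsto [\dots[Y_1,Y_2],\dots,Y_s],
$$
and its \emph{weight} $w_{i_1\dots i_s}=f_k-f_{i_1}-\dots-f_{i_s}$, where $\{f_k\}$ is the standard basis of $\R^p$.
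Semistability of a bracket tensor refers to the group $S$. The next lemma is an analogue of the positivity criterion for
nice bases \cite{Pa}, \cite[Theorem 3]{N2}, with semistable tensors in place of nonzero structure constants. It uses the
variational description of nilsolitons from \cite{H, N2}.

\begin{lemma}\label{l:suf}
Suppose that $v$ is a linear combination, with positive coefficients, of $p-1$ linearly independent weights of
semistable bracket tensors. Then $\n$ is an Einstein nilradical, with Einstein derivation proportional to $\Phi$.
\end{lemma}

\begin{proof}
Fix an inner product for which the layers are orthogonal. Let $G$ be the group of the operators $g$ with
$g_{|\n_k}=\exp(x_k)s_k$, where $s \in S$ and $\sum n_kx_k=\sum kn_kx_k=0$. Note that $\ip{v}{x}=0$ on $G$.

Take a sequence in $G$ along which $\|g.\mu\|$ tends to its infimum. Let $\beta$ be one of the given tensors and $w$ its
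weight. The tensor $g.\beta=\exp\ip{w}{x}\,s.\beta$ depends polynomially on $g.\mu$, so it is bounded. As $\|s.\beta\|$
is bounded away from zero, $\ip{w}{x}$ is bounded above. A positive combination of these $p-1$ numbers is
$\ip{v}{x}=0$, so all of them are bounded. The weights span the orthogonal complement to $(1,\dots,p)$, and
$\sum n_kx_k=0$. Hence $x$ is bounded, and then so is $s.\mu$. Since $S.\mu$ is closed, the infimum is attained.

Consider a minimizing bracket $g.\mu$. Its Ricci operator preserves the layers, by \eqref{eq:ricX}. By \eqref{eq:ricA},
it is orthogonal to every layer-preserving $A$ with $\Tr A=\Tr\Phi A=0$. Thus $\ric=c\,\id+c'\Phi$. Finally,
$\Tr(\ric \circ \Phi)=0$ gives $\Tr\ric^2=c\Tr\ric$. As $\Tr\ric<0$, we have $c<0$, and \eqref{eq:sol} holds.
\end{proof}

Three bracket tensors are semistable for simple reasons. The $p$-fold bracket $\beta_{1\dots1}$ is identified with $\tau$,
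so Lemma~\ref{l:der} applies to it. The tensor $\beta_{11}$, and also $\beta_{12}$ when $p \ge 4$, is invariant under
the unitary group $\mathrm U(m)$, which acts irreducibly on the complexified $L_1,L_2,L_3$. These two tensors are
semistable by Schur's lemma and (G2).

\subsection{Three-step algebras}
\label{ss:three}

For $p=3$ we have
$$
v_2=d_2(m-3e), \qquad v_3=em(m+1), \qquad v_2+v_3=\tfrac m2\bigl(m(m-1)-(m-5)e\bigr).
$$
Suppose that $\n$ is an Einstein nilradical. Lemma~\ref{l:nec} with $a=(0,1,1)$ gives $(m-5)e<m(m-1)$. If $2e<m-1$, its
second assertion gives $3e<m$. So (a) or (b) holds.

Conversely,
$$
v=v_2w_{11}+v_3w_{111}=(v_2+v_3)w_{11}+v_3w_{12}.
$$
In case (a), Lemma~\ref{l:suf} applies to the first expression. In case (b), it applies to the second one by the
following lemma, which therefore completes the proof of assertion 1.

\begin{lemma}\label{l:three}
If $p=3$, $m \ge 3$ and (b) holds, then $\beta_{12}$ is semistable for a generic $\tau$.
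\end{lemma}

\begin{proof}
We work over $\C$. By the Jacobi identity, $L_3^*$ is the kernel $\mathcal S$ of the exterior product
$V^* \otimes \Lambda^2V^* \to \Lambda^3V^*$. Up to $\GL(E)$, a surjective $\tau$ is the same as an $e$-dimensional
subspace $E^* \subset \mathcal S$. Given Hermitian inner products on $V^*$ and $\Lambda^2V^*$, call a subspace
\emph{balanced} if both partial traces of the orthogonal projection onto it are scalar. (This is a variant of the uniform
subspaces of \cite{GK}.) By (G2), it suffices to find one balanced subspace of $\mathcal S$ of dimension $e$. An
orthogonal sum of balanced subspaces is balanced, and so is the orthogonal complement of one inside another.

Write $\theta_i$ for the basis dual to $X_i$, and $\theta_{ij}=\theta_i \wedge \theta_j$. Until Step 3, the $\theta_i$ and
the $\theta_{ij}$, $i<j$, are orthonormal. Then $\mathcal S=\mathcal A \oplus \mathcal B^+ \oplus \mathcal B^-$
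orthogonally. Here $\mathcal A$ is spanned by the $m(m-1)$ vectors $\alpha_{ij}=\theta_i \otimes \theta_{ij}$, and
$\mathcal B^\pm$ by the $\binom m3$ vectors
$$
\theta_i \otimes \theta_{jl}+\eta^{\pm1}\theta_j \otimes \theta_{li}+\eta^{\pm2}\theta_l \otimes \theta_{ij},
\qquad i<j<l,
$$
where $\eta$ is a primitive cube root of unity. All three summands are balanced.

\smallskip
\emph{Step 1.} Put $k=\lfloor m/2 \rfloor$ and $k'=m-1-k$. The inequality $2e \ge m-1$ means that $e \ge k$. We claim that
$\mathcal A$ has a balanced subspace of every dimension $e$ with
\begin{equation}\label{eq:range}
k \le e \le m+k'\min(5,m).
\end{equation}
It is enough to find vectors $u_{ij} \in \C^e$, $i \ne j$, such that
\begin{itemize}
\item[(i)] $\sum u_{ij}u_{ij}^*$ is a nonzero scalar;
\item[(ii)] $u_{ij} \perp u_{ji}$, and $u_{ij} \perp u_{il}$ for $j \ne l$;
\item[(iii)] $\|u_{ij}\|^2+\|u_{ji}\|^2$ is independent of $i,j$, and $\sum_j\|u_{ij}\|^2$ is independent of $i$.
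\end{itemize}
Indeed, by (i) their Gram matrix is a multiple of the matrix, in the basis $\alpha_{ij}$, of an orthogonal projection of
rank $e$. Its partial traces are diagonal by (ii) and scalar by (iii).

Read the indices modulo $m$. First let $m$ be even and $e=k$. Take an orthonormal basis $b_l$, $l \in \mathbb Z/k$, and
for $0 \le i<m$ put
$$
u_{i,i+a}=b_{\lfloor i/2 \rfloor+a} \quad (1 \le a<k), \qquad u_{i,i+k}=2^{-1/2}\,b_{\lfloor i/2 \rfloor},
$$
all the other vectors being zero. Conditions (i)--(iii) hold, since $k \ge 2$.

In all the other cases we use harmonic frames. Let $q \ge 0$ be the least integer with $r=e-qk' \le m$. Then
$q \le \min(5,m)$, and $r \ge k+2$ if $q>0$. Decompose $\C^e=\C^r \oplus (\C^q)^{k'}$, and let $\omega$ be a primitive
$m$-th root of unity. For $1 \le a \le k'$, put
$$
u_{i,i-a}=m^{-1/2}(\omega^i,\omega^{2i},\dots,\omega^{qi}) \quad \text{in the $a$-th copy of $\C^q$}.
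$$
For $1 \le a \le k$, put $u_{i,i+a}=m^{-1/2}\Omega^iz_a$. Here $z_1,\dots,z_k \in \C^r$ are mutually orthogonal, and
$\Omega$ is a unitary operator whose eigenvalues are distinct $m$-th roots of unity. Condition (i) holds provided
$Z=\sum z_az_a^*$ has all diagonal entries equal to $1$ in an orthonormal eigenbasis of $\Omega$. Recall that every
Hermitian operator has constant diagonal in some orthonormal basis.

If $m$ is odd, take $\|z_a\|^2=r/k$. Then $\Tr Z=r$, so a suitable $\Omega$ exists. Conditions (ii) and (iii) are clear.

If $m$ is even, then $r \ge k+1$. Take
$$
\|z_a\|^2=y=\frac{2r-q}{m-1} \quad (a<k), \qquad \|z_k\|^2=\frac{y+q}2.
$$
Then $y \ge 1$, $\Tr Z=r$, and (iii) holds. For (ii) we need in addition $\ip{\Omega^kz_k}{z_k}=0$. Let $J$ be a
Hermitian involution of $\C^r$ whose $(\pm1)$-eigenspaces have dimensions $r_+=\lceil r/2 \rceil$ and
$r_-=\lfloor r/2 \rfloor$. We choose the directions of the $z_a$ so that
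\begin{equation}\label{eq:J}
\ip{Jz_k}{z_k}=0, \qquad \Tr ZJ=r_+-r_-.
\end{equation}
Start with any $z_k$ satisfying the first equation. If $r$ is even, $z_k^\perp$ has an orthonormal basis
$b_1,\dots,b_{r-1}$ with all $\ip{Jb_l}{b_l}=0$, and we set $z_a=\sqrt y\,b_a$ for $a<k$. If $r$ is odd, then
$r_+ \ge 2$, and $z_k^\perp$ has an orthonormal basis with $Jb_1=b_1$ and $\ip{Jb_l}{b_l}=0$ for $l \ge 2$. We set
$z_1=b_1+\sqrt{y-1}\,b_k$ and $z_a=\sqrt y\,b_a$ for $1<a<k$. This gives \eqref{eq:J}.

By \eqref{eq:J}, the compressions of $Z$ to the eigenspaces of $J$ have traces $r_\pm$. So $J$ has an orthonormal
eigenbasis in which all diagonal entries of $Z$ equal $1$. As $r_\pm \le k$, we can take $\Omega$ diagonal in this basis,
with distinct eigenvalues and $\Omega^k=J$. The claim follows.

\smallskip
\emph{Step 2.} For $m \ge 7$, condition (b) gives $e<m+4+20/(m-5) \le m+14$, so \eqref{eq:range} holds. For
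$3 \le m \le 6$, the upper bound in \eqref{eq:range} is at least $\frac12\dim\mathcal A$. Passing to complements in
$\mathcal A$, we obtain all dimensions from $k$ to $m(m-1)-k$. Adding one or both of $\mathcal B^\pm$, we obtain all
dimensions from $k$ to $d_3-k$. The space $\mathcal S$ itself gives $e=d_3$. Since (b) forces $e<30$ when $m=6$, only
$(m,e)=(4,19)$ and $(5,39)$ remain.

\smallskip
\emph{Step 3.} Let $m=4$ or $5$ and $e=d_3-1$. Regard the pairs $\{i,j\}$ as the sides and diagonals of an $m$-gon. Keep
the $\theta_{ij}$ orthogonal, but let $\|\theta_{ij}\|^{-2}=\lambda_{ij}$, where $\lambda_{ij}=\lambda>0$ for a side and
$\lambda_{ij}=1$ for a diagonal. Let $E^*$ be the orthogonal complement of $\sum_i\alpha_{i,i+1}$ in $\mathcal S$.

The off-diagonal entries of the projection onto $E^*$ only connect basis vectors which differ in both tensor factors. So
both partial traces are diagonal, and the one on $V^*$ is scalar by cyclic symmetry. The entry of the other one at
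$\{i,j\}$ is
$$
m-\sum_{l \ne i,j}\frac{\lambda_{ij}}{\lambda_{ij}+\lambda_{jl}+\lambda_{li}},
$$
decreased by $1/m$ if $\{i,j\}$ is a side. It takes one value on the sides and one value on the diagonals. The value on
the sides is the smaller one for $\lambda=1$, and the larger one for small $\lambda$. Hence $E^*$ is balanced for some
$\lambda \in (0,1)$.
\end{proof}

\subsection{Four-step algebras}
\label{ss:four}

In step four, we show that the Jacobi identity does not restrict the isomorphism class of a generic $\beta_{13}$, as long
as $e$ is not too large.

\begin{lemma}\label{l:dom}
Let $p=4$ and $e \le 2\lfloor (m^2-1)/3 \rfloor$. Over $\C$, the tensors
$$
(X,Y) \mapsto \tau[X,gY], \qquad \tau \in \Hom(L_4,E), \quad g \in \GL(L_3),
$$
are dense in $\Hom(V \otimes L_3,E)$.
\end{lemma}

\begin{proof}
Put $W=L_3$, and let $D$ be the kernel of the surjective bracket map $V \otimes W \to L_4$. Write its elements as
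$x=\sum_iX_i \otimes \delta_i(x)$. The maps $\tau$ correspond to the tensors $\beta \in \Hom(V \otimes W,E)$ vanishing on
$D$. For such a $\beta$, define $\phi_i:E^* \to W^*$ by $\phi_i(\xi)=\xi \circ \beta(X_i,\cdot)$.

The differential of $(\beta,g) \mapsto \beta \circ (\id \otimes g)$ at $(\beta,\id)$ is onto if and only if the map
$\End(W) \to \Hom(D,E)$, $A \mapsto \beta \circ (\id \otimes A)_{|D}$, is onto. By transposition, it suffices to find one
$\beta$ for which
\begin{equation}\label{eq:contr}
\sum\nolimits_i\delta_i \otimes \phi_i:\ D \otimes E^* \to W \otimes W^*
\end{equation}
is injective.

By \eqref{eq:contents}, the components of $D$ of multidegrees $iiij$, $iijj$, $iijl$, $ijls$ have dimensions
$0,1,1,2$, respectively. On each nonzero component, at least two of the $\delta_i$ are injective. For a one-dimensional
component, this holds because $\ad_{X_i}$ is injective on $W$. On $D_{ijls}$, each of the four maps is nonzero by symmetry.
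The map $\delta_i:D_{ijls} \to W_{jls}$ commutes with the permutations of $j,l,s$, and its target is irreducible. So it is
onto, and hence injective.

Let $A_i \subset W^*$ be the annihilator of $\delta_i(D)$. From the dimensions above, $A_i$ contains the $m-1$ lines
$W_{iij}^*$ and has nonzero intersection with each plane $W_{ijl}^*$. The intersections of this plane with any two of
$A_i,A_j,A_l$ span it. Otherwise all three would be the same line, invariant under permutations.

Mark one index in every triple $\{i,j,l\}$. Each index belongs to $\binom{m-1}2$ triples, so by Hall's marriage theorem
this can be done with no index marked more than $\lceil \frac13\binom{m-1}2 \rceil$ times. If $l$ is the marked index,
choose a basis of $W_{ijl}^*$ consisting of a vector of $A_i$ and a vector of $A_j$. Let $B_i \subset A_i$ be spanned by
the vectors so assigned to $i$ and by the lines $W_{iij}^*$. Then $W^*=\bigoplus_iB_i$, and
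$$
\dim B_i \ge \tbinom m2-\bigl\lceil \tfrac13\tbinom{m-1}2 \bigr\rceil=\bigl\lfloor \tfrac13(m^2-1) \bigr\rfloor
\ge \tfrac12e.
$$
We can therefore choose $\phi_i:E^* \to B_i$ with $\ker\phi_i \cap \ker\phi_j=0$ for all $i \ne j$. The corresponding
$\beta$ vanishes on $D$, since $B_i \subset A_i$.

Suppose that $x$ lies in the kernel of \eqref{eq:contr}. As the sum of the $B_i$ is direct,
$(\delta_i \otimes \phi_i)x=0$ for every $i$. The same is then true for each multihomogeneous component $x'$ of $x$. If
$\delta_i$ and $\delta_j$ are injective in its multidegree, then $x' \in D \otimes (\ker\phi_i \cap \ker\phi_j)=0$.
\end{proof}

We now prove assertion 2. Let $p=4$ and $m \ge 7$. We have
$$
v_1=-m(2d_2+6d_3+12e), \quad v_3=d_3\bigl(m(m+1)-4e\bigr), \quad v_4=e(3m+4d_2+3d_3),
$$
and so
\begin{align*}
-v_1-v_3&=\tfrac m3\bigl(4e(m^2+8)-m(m-1)(m^2-4m-8)\bigr),\\
-v_1+v_3&=\tfrac m3\bigl(m(m-1)(m^2+8m+10)-4e(m^2-10)\bigr).
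\end{align*}
Suppose that $\n$ is an Einstein nilradical. By Lemma~\ref{l:nec} with $a=(-1,0,\pm1,0)$, both expressions are positive.
If $3e<m^2-1$, the same lemma gives $v_3>0$, and (c) holds. Otherwise (d) holds.

Conversely, assume (c) or (d). Then
\begin{equation}\label{eq:ebounds}
3 \le e \le 2\lfloor (m^2-1)/3 \rfloor.
\end{equation}
Indeed, the lower bound in (c) exceeds $2$. The upper bound in (d) is larger than that in (c). It is less than $31$ for
$m=7$, and at most $\frac{23}{36}m(m-1)<\frac23(m^2-3)$ for $m \ge 8$.

Since $\Lambda^2L_2$ embeds in $L_4$, a generic $\tau$ gives a generic element $\beta_{22}$ of $\Hom(\Lambda^2L_2,E)$. It is
semistable by Lemma~\ref{l:index}, applied to $U=L_2$ and $R=\Lambda^2U$. Here $\ell=d_2-2$, $d_2 \ge 21$ and
$\min(e,\dim R-e) \ge 3$.

In case (c), we apply Lemma~\ref{l:suf} to
$$
v=\tfrac12(-v_1-v_3)\,w_{11}+v_3\,w_{12}+v_4\,w_{22}.
$$

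In case (d), we have $v_3<0$ and $v_3+v_4>d_3(m(m+1)-e)>0$. So the coefficients in
$$
v=\tfrac12(-v_1+v_3)\,w_{11}+(-v_3)\,w_{13}+(v_3+v_4)\,w_{22}
$$
are positive, and it remains to show that $\beta_{13}$ is generically semistable. The semistable tensors in
$\Hom(V \otimes L_3,E)$ form an open $\GL(L_3)$-invariant set. By \eqref{eq:ebounds} and Lemma~\ref{l:dom}, we only need
this set to be nonempty. We check (G3) for the dimensions $(m,d_3,e)$. Put $F=d_3(me-d_3)-m^2-e^2$. The number
$3e-(m^2-1)$ is nonnegative and not congruent to $2$ modulo $3$, so there are three cases.
\begin{itemize}
\item If $3e=m^2-1$, then $d_3=me$. Hence $F=-m^2-e^2$, and the gcd terms add up to $m^2+e^2$.
\item If $3e=m^2$, then $(m,d_3,e)=(3t,\,t(9t^2-1),\,3t^2)$ for an integer $t$. Hence $F=-10t^2$, and the gcd terms add up
to $10t^2$.
\item If $3e \ge m^2+2$, then $F \ge \frac19(2m^4-16m^2-4)>0$, since $F$ increases with $e$ in the range
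\eqref{eq:ebounds}. The sum of the gcd terms is positive.
\end{itemize}
In each case (G3) holds. This proves assertion 2. The statement on the eigenvalue type follows from Lemma~\ref{l:suf}.

\subsection{Higher steps}
\label{ss:higher}

Let $p \ge 5$, and suppose that $\n$ is an Einstein nilradical. Put $\gamma=Q/T$, so that $v_k=Tn_k(k-\gamma)$. Witt's
formula gives $T \ge m^{p-1}$, and therefore
\begin{equation}\label{eq:gamma}
p-1-\gamma=\frac1T\sum_{k=1}^p(p-1-k)\,kn_k<\sum_{i \ge 1}im^{-i}=\frac m{(m-1)^2}.
\end{equation}
For $p/2<j<p$, define $a$ by $a_j=1$, $a_i=-1$ for $i \le p-j$, and $a_i=0$ otherwise. This vector is superadditive. With
$\sigma=\sum_{i \le p-j}d_i$ and $\sigma'=\sum_{i \le p-j}id_i$, Lemma~\ref{l:nec} gives
\begin{equation}\label{eq:test}
(d_j-\sigma)(\gamma-j)<j\sigma-\sigma'.
\end{equation}
For $m \ge 3$ we take $j=p-2$. Then $\sigma=\frac12m(m+1)$ and $\sigma'=m^2$. By \eqref{eq:gamma}, $\gamma-j$ exceeds
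$\frac14$ for $m=3$, exceeds $\frac59$ for $m \ge 4$, and exceeds $\frac{11}{16}$ for $m \ge 5$.

\medskip
\noindent $\boldsymbol{m \ge 4,\ p \ge 6.}$
Since $\sigma \le \frac58m^2$, inequality \eqref{eq:test} gives $d_j<(\frac98j-\frac{47}{40})m^2$. By \eqref{eq:witt},
$d_j \ge \frac78\,4^{j-2}j^{-1}m^2$. These bounds are incompatible for $j \ge 4$.

\medskip
\noindent $\boldsymbol{m \ge 6,\ p=5.}$
Here $j=3$, and \eqref{eq:test} gives $11(m+1)(2m-5)<48(m+3)$, which is false.

\medskip
\noindent $\boldsymbol{m=5,\ p=5.}$
We have $(d_1,d_2,d_3,d_4)=(5,10,40,150)$ and $\gamma=(2805+25e)/(745+5e)>\frac{15}4$. Inequality \eqref{eq:test} gives
$\gamma<\frac{19}5$, that is, $e \le 4$. The vector $a=(-1,0,1,0,1)$ is superadditive, and
$$
T^{-1}\ip{a}{v}=115-35\gamma+e(5-\gamma)<115-\tfrac{525}4+5<0.
$$
This contradicts Lemma~\ref{l:nec}.

\medskip
\noindent $\boldsymbol{m=3,\ p \ge 8.}$
Inequality \eqref{eq:test} gives $d_j<24j-30$. This fails for $j=6$, as $d_6=116$, and for $j \ge 7$ by \eqref{eq:witt}.

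\medskip
\noindent $\boldsymbol{m=2,\ p \ge 14.}$
Take $j=p-4 \ge 10$. Then $\sigma=8$, $\sigma'=22$, and $\gamma-j>1$ by \eqref{eq:gamma}. So \eqref{eq:test} gives
$d_j<8j-14$, whereas $d_j>8j$ by \eqref{eq:witt}.

\medskip
This proves assertion 3 and completes the proof of the Theorem.

\begin{thebibliography}{AVE}

\bibitem[AM]{AM} A.~Agrachev, A.~Marigo, \emph{Rigid Carnot algebras: a classification}, J. Dyn. Control Syst.
\textbf{11} (2005), 449--494.

\bibitem[AVE]{AVE} E.~M.~Andreev, \`E.~B.~Vinberg, A.~G.~\`Elashvili, \emph{Orbits of greatest dimension in semi-simple
linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967), 257--261.

\bibitem[AB]{AB} S.~Armstrong, O.~Biquard, \emph{Einstein metrics with anisotropic boundary behaviour}, arXiv:0901.1051.

\bibitem[BO]{BO} Yu.~Bahturin, A.~Olshanskii, \emph{On generic properties of nilpotent algebras}, arXiv:2406.15631.

\bibitem[BL]{BL} C.~B\"ohm, R.~Lafuente, \emph{Non-compact Einstein manifolds with symmetry}, J. Amer. Math. Soc.
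\textbf{36} (2023), 591--651.

\bibitem[BH]{BH} A.~Borel, Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75}
(1962), 485--535.

\bibitem[BRV]{BRV} J.~Bryan, Z.~Reichstein, M.~Van Raamsdonk, \emph{Existence of locally maximally entangled quantum
states via geometric invariant theory}, Ann. Henri Poincar\'e \textbf{19} (2018), 2491--2511.

\bibitem[E]{E} P.~Eberlein, \emph{Riemannian 2-step nilmanifolds with prescribed Ricci tensor}, Contemp. Math.
\textbf{469} (2008), 167--195.

\bibitem[F]{F} E.~A.~Fern\'andez-Culma, \emph{Classification of 7-dimensional Einstein nilradicals}, arXiv:1105.4489.

\bibitem[GK]{GK} C.~Gordon, M.~Kerr, \emph{New homogeneous Einstein metrics of negative Ricci curvature}, Ann. Global
Anal. Geom. \textbf{19} (2001), 75--101.

\bibitem[H]{H} J.~Heber, \emph{Noncompact homogeneous Einstein spaces}, Invent. Math. \textbf{133} (1998), 279--352.

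\bibitem[J]{J} M.~Jablonski, \emph{Real geometric invariant theory and Ricci soliton metrics on two-step nilmanifolds},
Ph.D. thesis, University of North Carolina, 2008.

\bibitem[KN]{KN} G.~Kempf, L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math.
\textbf{732} (1979), 233--243.

\bibitem[L1]{L1} J.~Lauret, \emph{Ricci soliton homogeneous nilmanifolds}, Math. Ann. \textbf{319} (2001), 715--733.

\bibitem[L2]{L2} J.~Lauret, \emph{Finding Einstein solvmanifolds by a variational method}, Math. Z. \textbf{241} (2002),
83--99.

\bibitem[L3]{L3} J.~Lauret, \emph{Einstein solvmanifolds and nilsolitons}, Contemp. Math. \textbf{491} (2009), 1--35.

\bibitem[L4]{L4} J.~Lauret, \emph{Einstein solvmanifolds are standard}, Ann. of Math. \textbf{172} (2010), 1859--1877.

\bibitem[N1]{N1} Y.~Nikolayevsky, \emph{Einstein solvmanifolds with free nilradical}, Ann. Global Anal. Geom.
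\textbf{33} (2008), 71--87.

\bibitem[N2]{N2} Y.~Nikolayevsky, \emph{Einstein solvmanifolds and the pre-Einstein derivation}, Trans. Amer. Math. Soc.
\textbf{363} (2011), 3935--3958.

\bibitem[Pa]{Pa} T.~Payne, \emph{The existence of soliton metrics for nilpotent Lie groups}, Geom. Dedicata
\textbf{145} (2010), 71--88.

\bibitem[Po]{Po} V.~L.~Popov, \emph{Stability criteria for the action of a semisimple group on a factorial manifold},
Math. USSR-Izv. \textbf{4} (1970), 527--535.

\bibitem[R]{R} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[T]{T} H.~Tamaru, \emph{Noncompact homogeneous Einstein manifolds attached to graded Lie algebras},
arXiv:math/0610675.

\end{thebibliography}

\end{document}
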